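\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotic mutual information and long-range recovery in\\
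group synchronization on graphs and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian estimation of elements of a compact group, attached to the
vertices of a graph, from noisy observations of their alignments along the
edges. The limits of this problem are known exactly on the complete graph,
whereas on lattices recovery has been established for general groups only at
small noise. We show that the formulas of the complete graph also govern lattices
of large degree. On $\Z^d$, with nearest-neighbor edges as $d\to\infty$, or with
edges of range $R\to\infty$ in any fixed dimension $d\ge3$, the Bayes-optimal
error for the alignment of two arbitrarily distant vertices converges to its
replica value. This holds for every compact group and all but countably many
signal-to-noise ratios. In particular, there is long-range order on the Nishimori
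line everywhere above the mean-field threshold, even when the mean-field
transition is discontinuous and precedes the spectral one. The proof rests on a
variational formula for the mutual information that holds on every weighted graph
of large degree, with no assumption of regularity, expansion, or
positive-definiteness.
\end{abstract}

\section{Introduction}

In group synchronization, each vertex $u$ of a graph carries an unknown element
$\gb_u$ of a compact group, and a noisy version of $\gb_u\gb_v^{-1}$ is observed
on each edge. The basic question is how accurately $\gb_u\gb_v^{-1}$ can be
estimated for an arbitrary pair of vertices. It has been studied in two settings,
with different tools:

\begin{itemize}
\item On the \emph{complete graph}, a replica formula for the mutual information
and the minimum mean-squared error (MMSE) was predicted in \cite{PWBM18} and
proved by Yang, Wee, and Fan \cite{YWF24}. It gives the exact threshold
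$\lambda_*$ of the signal-to-noise ratio (SNR) for weak recovery. The proof uses
the fact that the posterior is governed by a single finite-dimensional overlap.

\item On the \emph{lattice} $\Z^d$ with $d\ge3$, Abbe, Massouli\'e, Montanari,
Sly, and Srivastava \cite{AMMSS18} proved that distant vertices can be aligned
when the noise is small enough. Garban and Spencer \cite{GS22} used this approach
to prove continuous symmetry breaking on the Nishimori line. These arguments
average products of observations along paths, and they identify neither the
threshold nor the optimal error.
\end{itemize}

In applications such as sensor localization only nearby objects are compared, so
the second setting is the more realistic one. This work carries the exact
formulas over to it. We consider observations
\[
y_{uv}=\sqrt{w_{uv}}\,x_ux_v^\top+\text{Gaussian noise}
\]
of matrix-valued labels $x_u$ on a weighted graph $W=(w_{uv})$, in which each
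vertex has bounded total SNR spread over many edges. Our contributions are the
following.

\begin{enumerate}
\item We prove a variational formula for the mutual information on every such
graph and for every compactly supported prior. The error per vertex is small
uniformly in the size and structure of the graph. For regular graphs, the formula
reduces to that of the complete graph.

\item For synchronization on regular graphs, we show that the MMSE equals its
complete-graph value for typical pairs joined by a walk of bounded length, and for
typical pairs in an expander. Along the way we show that the replica potential is
maximized by scalar overlaps, as conjectured in \cite[Remark 3.8]{YWF24}.

\item Our main result is that the same MMSE holds for arbitrarily distant pairs in
lattices of large degree. Long-range recovery is therefore possible at every
$\lambda>\lambda_*$, while for $\lambda<\lambda_*$ the optimal correlation tends to
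zero as the degree grows. The result covers continuous non-abelian groups in three
dimensions. For $\SO(3)$, it gives recovery strictly below the spectral threshold.
\end{enumerate}

Section \ref{sec:general} states the result for general graphs and priors, and
Section \ref{sec:sync} treats synchronization. Proofs are in the appendices.

\subsection{Further related literature}

\paragraph{Replica formulas with inhomogeneous noise.} The formula for the complete
graph goes back to \cite{DAM17,BDM16,LM19}, and \cite{DAM17} also treats
Erd\H{o}s--R\'enyi graphs of large degree. It has been extended to spatially coupled
chains \cite{BDM16}, to weights that are constant on finitely many blocks
\cite{Ree20,ACCM21,BR22}, and to weights converging to a positive-semidefinite
kernel \cite{GKKZ22}. The deterministic graphs in these works are described by a
bounded number of overlaps, up to a small error, and this is false for lattices.
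Our variational formula has the form of the Hopf formula of \cite{CMX22}. Its proof
uses the cavity scheme of \cite{ASS03,LM19} and the pinning method of
\cite{Mon08,RT12}.

\paragraph{Mean-field limits of lattice models.} For Potts models without disorder,
the mean-field free energy is exact on all graphs of large degree \cite{BM17}, and
our hypothesis on $W$ is the one used there. For reflection-positive ferromagnets,
\cite{BC03} shows that the magnetization on $\Z^d$ is close to its mean-field value
when $d$ is large. Theorem \ref{thm:lattice} is a counterpart of this statement on
the Nishimori line, where reflection positivity is not available.

\paragraph{Synchronization on lattices.} Our lattice estimator builds on the path
averages of \cite{AMMSS18,GS22}, and we use the random paths of \cite{CD83,BPP98}.
We insert posterior means of whole regions as factors along each path, which allows
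us to reach $\lambda_*$. A different block renormalization was proposed for $\Z/2\Z$
in \cite{EA21}, under side information and an unproved regularity assumption.
Impossibility results based on percolation are given in \cite{AB20,PW20}.

\section{General model and results}\label{sec:general}

We write $\ip ab=\tr a^\top b$, and $\|\cdot\|$ for the Frobenius norm. Let $P$ be a
compactly supported distribution on $\R^{k\times k}$, and let $W=(w_{uv})$ be a
symmetric $N\times N$ matrix with nonnegative entries and zero diagonal. For labels
$x_1,\dots,x_N$ drawn independently from $P$, we observe
\begin{equation}\label{eq:model}
y_{uv}=\sqrt{w_{uv}}\,x_ux_v^\top+z_{uv}\qquad\text{for }u<v,
\end{equation}
where the $z_{uv}$ have independent standard Gaussian entries. Set
$y_{vu}=y_{uv}^\top$, and call $\lambda_u=\sum_vw_{uv}$ the degree of $u$. Spiked
matrix models of rank $k$ with a variance profile are the case where only the first
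row of $x$ is nonzero.

The free energy $\cF(W)$ is the Kullback--Leibler divergence of the law of
$Y=(y_{uv})$ from that of pure noise. With $\Sigma=\E\,x^\top x$, the mutual
information is
\[
I(X,Y)=\frac14\|\Sigma\|^2\sum_u\lambda_u-\cF(W).
\]

For $h\succeq0$, consider the linear model
\begin{equation}\label{eq:linear}
y=xh^{1/2}+z,\qquad x\sim P.
\end{equation}
Let $\psi(h)$ be its free energy, and let $\Gamma(h)=\E\,\hat x^\top\hat x$, where
$\hat x=\E[x\mid y]$. By \cite{RPD18}, applied to the vectorization of $x$, we have
$\nabla\psi=\Gamma/2$, and the Hessian of $\psi$ is given by half the expected
Kronecker square of the posterior covariance. Hence $\psi$ is convex and $\Gamma$ is
Lipschitz. For $m\succeq0$ and for a profile $(m_u)$ of such matrices, define
\[
\psi^*(m)=\sup_{h\succeq0}\Big\{\frac12\ip hm-\psi(h)\Big\},\qquad
\Phi_W(m_1,\dots,m_N)=\frac14\sum_{u,v}w_{uv}\ip{m_u}{m_v}-\sum_u\psi^*(m_u).
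\]
Since $0\le\psi(h)\le\frac12\ip h\Sigma$, the function $\psi^*$ is nonnegative,
vanishes at $0$, and is infinite unless $m\preceq\Sigma$. It is lower
semicontinuous, so $\Phi_W$ attains its maximum. By convexity,
\begin{equation}\label{eq:legendre}
\psi(h)+\psi^*(\Gamma(h))=\tfrac12\ip h{\Gamma(h)}.
\end{equation}

\begin{theorem}\label{thm:general}
For any $\Lambda,\eta>0$ there is $\delta>0$, depending only on $P,\Lambda,\eta$,
such that the following holds for all $N$. If $\max_u\lambda_u\le\Lambda$ and
$\|W\|^2\le\delta N$, then
\[
\big|\cF(W)-\max\Phi_W\big|\le\eta N.
\]
\end{theorem}

For a $\Delta$-regular graph with weight $\lambda/\Delta$ on each edge we have
$\|W\|^2=\lambda^2N/\Delta$, so the theorem requires only that $\Delta$ be large.

\paragraph{Regular graphs.} For $\lambda>0$, the replica potential of the complete
graph is $\Psi_\lambda(q)=\psi(\lambda q)-\frac\lambda4\|q\|^2$. Define
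\begin{equation}\label{eq:f}
f(\lambda)=\max_{q\succeq0}\Psi_\lambda(q)
=\max_{m\succeq0}\Big\{\frac\lambda4\|m\|^2-\psi^*(m)\Big\},\qquad f(0)=0.
\end{equation}
To see that the two maxima agree, maximize
$\frac\lambda2\ip qm-\frac\lambda4\|q\|^2-\psi^*(m)$ over $(q,m)$. For fixed $m$ the
only maximizer is $q=m$, and for fixed $q$ one maximizer is $m=\Gamma(\lambda q)$.
This also shows that the two problems have the same maximizers, and that these
satisfy $q=\Gamma(\lambda q)$. By the second expression, $f$ is convex,
nondecreasing, and Lipschitz, and $4f'(\lambda+)$ and $4f'(\lambda-)$ are the largest
and smallest values of $\|q\|^2$ among the maximizers. Let $D$ be the set where $f$
is differentiable. Its complement is countable.

Taking a constant profile, and using
$2\ip{m_u}{m_v}\le\|m_u\|^2+\|m_v\|^2$, gives the following.

\begin{corollary}\label{cor:regular}
In the setting of Theorem \ref{thm:general},
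\[
f\Big(\frac1N\sum_u\lambda_u\Big)-\eta\le\frac{\cF(W)}N\le
\frac1N\sum_uf(\lambda_u)+\eta .
\]
\end{corollary}

Thus all regular graphs with small edge weights and degree $\lambda$ have nearly the
same mutual information per vertex.

Theorem \ref{thm:general} is proved in Appendix \ref{app:general}. On a general
graph there is one overlap for each neighborhood, and we do not need these overlaps
to concentrate. For the upper bound on $\cF(W)$ we insert the vertices in random
order while rescaling the edges. For the lower bound, the remainder of the usual
interpolation has no sign unless $W$ is positive-semidefinite. We use instead that
the accuracy at a vertex is a monotone function of the overlap of its neighbors, so
the two are positively correlated.

\section{Group synchronization}\label{sec:sync}

Let $\cG$ be a compact group, and let $\phi_\ell:\cG\to\R^{k_\ell\times k_\ell}$ for
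$\ell=1,\dots,L$ be non-trivial real-irreducible orthogonal representations. Models
with reducible representations can be brought to this form \cite{YWF24}. Fix weights
$\alpha_\ell>0$. The elements $\gb_u$ are independent and Haar-distributed, we write
$\gb_{u\ell}=\phi_\ell(\gb_u)$, and we observe
\[
y_{uv,\ell}=\sqrt{\alpha_\ell w_{uv}}\;\gb_{u\ell}\gb_{v\ell}^\top+z_{uv,\ell}
\qquad\text{for }\ell=1,\dots,L.
\]
This is \eqref{eq:model} with $x_u=\bigoplus_\ell\alpha_\ell^{1/4}\gb_{u\ell}$, since
the off-diagonal blocks are pure noise. Up to a rescaling of $q$, the restriction of
$\Psi_\lambda$ to block-diagonal $q$ is the potential of \cite{YWF24} with SNR
parameters $\lambda\alpha_\ell$. Define
\[
\rho_\ell(u,v)=\frac1{k_\ell}\,\E\big\|\E[\gb_{u\ell}\gb_{v\ell}^\top\mid Y]\big\|^2
\in[0,1].
\]
The MMSE for $\gb_{u\ell}\gb_{v\ell}^\top$ is $k_\ell(1-\rho_\ell(u,v))$. In physical
terms, $\rho_\ell$ is the disorder-averaged two-point function on the Nishimori line.

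\subsection{Mutual information and MMSE on regular graphs}

Call a sequence of symmetric stochastic $N\times N$ matrices $p$ \emph{diffuse} if
$\|p\|^2/N\to0$. We take $w_{uv}=\lambda p_{uv}$ for $u\ne v$. The diagonal of $p$ has
total mass $o(N)$, and it allows for graphs that are only nearly regular, such as
boxes in a lattice.

\begin{theorem}\label{thm:regular}
Let $\lambda>0$, and let $p$ and $p'$ be diffuse.
\begin{enumerate}[(a)]
\item We have $N^{-1}I(X,Y)\to\frac\lambda4\sum_\ell\alpha_\ell k_\ell-f(\lambda)$.
The potential $\Psi_\lambda$ has exactly one maximizer of largest norm, and it has
the form $q_*=\bigoplus_\ell\sqrt{\alpha_\ell}\,q_\ell I$ for scalars
$q_\ell=q_\ell(\lambda)\in[0,1]$. If $\lambda\in D$, there is no other maximizer.
\item For every $\ell$, $\limsup N^{-1}\sum_{u,v}p'_{uv}\,\rho_\ell(u,v)\le q_\ell^2$.
\item If $\lambda\in D$ and $I-p'\preceq\kappa(I-p)$ for a constant $\kappa$, then
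$N^{-1}\sum_{u,v}p'_{uv}\,\rho_\ell(u,v)\to q_\ell^2$ for every $\ell$.
\end{enumerate}
\end{theorem}

Part (c) always applies to $p'=p^j$, with $\kappa=j$. If the spectral gap of $p$ is
bounded away from zero, it also applies to $p'_{uv}=1/N$, and then the MMSE averaged
over all pairs is that of the complete graph. Some condition on the graph is needed
for this last conclusion, as a disjoint union of cliques shows.

\subsection{Long-range recovery on lattices}

Lattices have no spectral gap, and Theorem \ref{thm:regular} gives no lower bound on
$\rho_\ell$ for distant pairs. Our main result shows that no accuracy is lost with
distance. The vertex set is now all of $\Z^d$. For a finite symmetric set
$B\subset\Z^d\setminus\{0\}$, let $w_{uv}=\lambda/|B|$ if $v-u\in B$, and $w_{uv}=0$
otherwise.

\begin{theorem}\label{thm:lattice}
Let $\lambda\in D$, and consider either of the following limits:
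\begin{enumerate}[(a)]
\item $B=\{\pm e_1,\dots,\pm e_d\}$ and $d\to\infty$;
\item $d\ge3$ is fixed, $B=\{b\in\Z^d:0<\|b\|_\infty\le R\}$, and $R\to\infty$.
\end{enumerate}
Then for every $\ell$,
\[
\limsup_{\|u-v\|\to\infty}\big|\rho_\ell(u,v)-q_\ell(\lambda)^2\big|\longrightarrow0.
\]
\end{theorem}

Let $\lambda_*=\inf\{\lambda:f(\lambda)>0\}$, the threshold of the complete graph.
Then $q_*=0$ for $\lambda<\lambda_*$ and $q_*\ne0$ for $\lambda>\lambda_*$. Since
$\rho_\ell$ is nondecreasing in $\lambda$, the theorem gives long-range order in some
channel at every $\lambda>\lambda_*$, as soon as $d$ or $R$ is large enough.

\begin{example}[Binary synchronization]\label{ex:Z2}
For $\cG=\{\pm1\}$ and $\alpha_1=1$, we have $\lambda_*=1$ \cite{DAM17}. By
\cite{AB20,PW20}, $\rho_1(u,v)$ is at most the probability that $u$ and $v$ are
connected in a bond percolation with parameter $\lambda/|B|$, which is subcritical
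for $\lambda<1$. Hence the critical SNR of the lattice converges to $1$ in both
limits, and Theorem \ref{thm:lattice} gives the limiting MMSE above it.
\end{example}

\begin{example}[Rotations in three dimensions]
Take $\cG=\SO(3)$ with its standard representation and $\alpha_1=1$. The spectral
threshold is $\lambda=3$ \cite[Example 3.5]{YWF24}. Let $\mathcal L$ be the likelihood
ratio of \eqref{eq:linear} against pure noise, at $h=\gamma I$. Under pure noise,
$\E\mathcal L^j=\E\exp(\gamma\sum_{a<b\le j}\tr\gb_a^\top\gb_b)$. The first three
moments of $\tr\gb$ are $0,1,1$, and
$\E[\tr\gb_1^\top\gb_2\,\tr\gb_2^\top\gb_3\,\tr\gb_3^\top\gb_1]=1/3$. Thus, up to
$O(\gamma^4)$, the second, third, and fourth central moments of $\mathcal L$ are
$\gamma^2/2+\gamma^3/6$, $\gamma^3/3$, and $0$. Expanding
$\psi=\E\mathcal L\log\mathcal L$ gives
\[
\Psi_\lambda(qI)=\frac{\lambda(\lambda-3)}4\,q^2+\frac{\lambda^3}{36}\,q^3+O(q^4).
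\]
So $f(3)>0$, which implies that $\lambda_*<3$ and that $q_*$ jumps at $\lambda_*$. On
$\Z^3$ with a large finite range, rotations can therefore be synchronized at all
distances for some $\lambda<3$.
\end{example}

\begin{remark}\label{rem:below}
For $\lambda<\lambda_*$, Theorem \ref{thm:lattice} says that the long-range
correlation tends to zero with $1/d$ or $1/R$. Outside Example \ref{ex:Z2}, we do not
prove that it is exactly zero for large finite $d$ or $R$.
\end{remark}

\section{Conclusion}

The replica formula for synchronization does not depend on the graph being complete.
The mutual information is the same on all regular graphs of large degree, and the
Bayes-optimal error for distant pairs is the same on expanders and on the lattices
considered here. Two questions remain open. One is the exact vanishing of long-range
order discussed in Remark \ref{rem:below}. The other is to find a condition on a
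general regular graph, such as a bound on effective resistances, that contains both
Theorem \ref{thm:regular}(c) and Theorem \ref{thm:lattice}.

\appendix

\section{Proofs for the general model}\label{app:general}

We also allow side observations $y_u=x_ur_u^{1/2}+z_u$ with $r_u\succeq0$, and write
$\cF(W,r)$ for the resulting free energy. When some labels are revealed, the free
energy is defined conditionally on them. We use three standard facts.
\begin{enumerate}[(F1)]
\item Adding Gaussian observations increases the free energy by the expected
divergence of their conditional law from pure noise. This increment is at most half
the expected squared norm of their signal.
\item Let $M_u$ and $T_{uv}$ be the posterior means of $x_u$ and $x_ux_v^\top$. By the
I-MMSE relation \cite{GSV05,RPD18}, the derivative of the free energy in the weight
of the edge $\{u,v\}$ is $\frac12\E\|T_{uv}\|^2$, and its gradient in $r_u$ is
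$\frac12\E M_u^\top M_u$. Both increase when information is added, the latter in the
order $\preceq$. So the free energy is convex along nonnegative directions.
\item If the degrees and the $r_u$ are bounded, then revealing or deleting a set $S$
of vertices changes the free energy by $O(|S|)$. This follows by applying (F1) to the
model induced on the complement of $S$.
\end{enumerate}

\subsection{Adding one vertex}

\begin{lemma}\label{lem:cavity}
Let $x\sim P$ be independent of a finite family $(x_b)$ with an arbitrary joint law
on the support of $P$. Let $r\succeq0$, and let $a_b\ge0$ with $\sum_ba_b\le A$. Let
$y$ consist of $xr^{1/2}+z_0$ and of $\sqrt{a_b}\,xx_b^\top+z_b$ for all $b$. Put
$M_b=\E x_b$, $\xi_b=x_b-M_b$, and
\[
h=\sum_ba_bM_b^\top M_b,\qquad \Delta=\sum_{b,c}a_ba_c\|\E\,\xi_b\xi_c^\top\|^2 .
\]
Then, for a constant $C$ depending only on $P$ and $A$:
\begin{enumerate}[(a)]
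\item $\hat x=\E[x\mid y]$ can be coupled with the posterior mean $\hat x_0$ of the
model \eqref{eq:linear} with parameter $r+h$, so that
$\E\|\hat x-\hat x_0\|\le C\sqrt\Delta$. In particular,
$\|\E\,\hat x^\top\hat x-\Gamma(r+h)\|\le C\sqrt\Delta$.
\item If $r=0$, the divergence of the law of $y$ from pure noise is within
$C\sqrt\Delta$ of $\psi(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\P$ be the law of $(x,y)$, and let $\Q$ be its law when each $x_b$ is replaced by
$M_b$. Under $\Q$ we observe $xH+z$ for a fixed matrix $H$ with $HH^\top=r+h$, which is
equivalent to \eqref{eq:linear}. For an independent copy $\xi'$ of $\xi$, put
$\Xi=\sum_ba_b\xi_b^\top\xi_b'$. Then $\Xi$ is bounded and centered, and
\begin{equation}\label{eq:Xi}
\E\|\Xi\|^2=\Delta .
\end{equation}
Given $x$, the law $\P$ is a mixture of translates of the Gaussian law $\Q$. Hence
$\chi^2(\P\|\Q)=\E\exp\ip{x^\top x}\Xi-1\le C\Delta$.

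Let $\hat x_\Q(y)$ be the posterior mean under $\Q$. For any function $\varphi$ with
$\|\varphi\|\le1$,
\[
\E_\P\ip{\varphi(y)}{\hat x-\hat x_\Q}=(\E_\P-\E_\Q)\ip{\varphi(y)}{x-\hat x_\Q}
\le C\sqrt\Delta .
\]
Taking the supremum over $\varphi$ and coupling $\P$ and $\Q$ maximally proves (a).

For (b), let $\mathcal L$ be the likelihood ratio of $\Q_y$ against pure noise. The
difference to be bounded is $\KL(\P_y\|\Q_y)+(\E_\P-\E_\Q)\log\mathcal L$. The first
term is at most $C\Delta\le C'\sqrt\Delta$. The second is $O(\sqrt\Delta)$ by
Cauchy--Schwarz, because $|\log\mathcal L|\le C(1+\|yH^\top\|)$ has bounded second
moment under $\Q$.
\end{proof}

\subsection{A diluted model}

Fix $t_0\ge1$ and $\epsilon\in(0,1/4)$. Let $s\in[0,1-2\epsilon]$ and $t\in[0,t_0]$.
Draw $\theta$ uniformly from $[0,\epsilon]$. Given $\theta$, declare each vertex
independently to be \emph{free} with probability $s$, \emph{pinned} with probability
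$\theta$, and \emph{absent} otherwise. A vertex that is not absent is \emph{present}.
Let $\cY$ be generated by $\theta$, these statuses, the labels of the pinned vertices,
and those observations of the model $(tW,r)$ that involve only present vertices. Let
$F(s,t,r)$ be the free energy, conditional on $\theta$, the statuses, and the pinned
labels. Define
\[
M_u=\E[x_u\mid\cY],\qquad \mu_u=\mathbf 1\{u\text{ present}\}\,M_u^\top M_u,\qquad
h_u=\sum_bw_{ub}\mu_b,\qquad m_u=\Gamma(r_u+th_u).
\]
Assume the hypotheses of Theorem \ref{thm:general} with $\delta\le1$. We write
$a\simeq b$ if $|a-b|\le(C\epsilon+C_\epsilon\delta^{1/4})N$, where $C$ depends only on
$P,\Lambda,t_0$, and $C_\epsilon$ may also depend on $\epsilon$.

\begin{lemma}\label{lem:diluted}
Uniformly in $s,t,r$:
\begin{enumerate}[(a)]
\item $\sum_u\|\E\mu_u-s\,\E m_u\|\simeq0$.
\item $\partial_tF\simeq\frac s4\sum_u\E\ip{m_u}{h_u}$.
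\item $\sum_u\E\ip{m_u}{h_u}\simeq s\sum_{u,v}w_{uv}\E\ip{m_u}{m_v}$.
\item If $r=0$, then $\partial_sF\simeq\sum_u\E\psi(th_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A superscript $v-$ or $v+$ indicates that the status of $v$ has been reset to absent
or to pinned, with all other randomness unchanged. Given $\theta$, the original status
of $v$ is independent of everything else, and after adjoining it we have
$\cY^{v-}\subset\cY\subset\cY^{v+}$. Put $D_{vb}=\E\|M_b^{v+}-M_b^{v-}\|^2$. By
orthogonality of martingale increments, and since $x_v$ is $\cY^{v+}$-measurable,
\begin{equation}\label{eq:sandwich}
\E\|M_b-M_b^{v-}\|^2\le D_{vb},\qquad
\E\|\Cov(x_v,x_b\mid\cY)\|^2\le CD_{vb}.
\end{equation}
Here $\Cov(x_v,x_b\mid\cY)=\E[x_v(x_b-M_b)^\top\mid\cY]$. Differentiating the
probabilities of the statuses gives
\[
\frac{d}{d\theta}\,\E\big[\|M_b\|^2\mid\theta\big]
=\sum_v\E\big[\|M_b^{v+}-M_b^{v-}\|^2\mid\theta\big].
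\]
Averaging over $\theta$ yields $\sum_vD_{vb}\le C/\epsilon$. Since
$\|W^2\|\le\Lambda\|W\|$, Cauchy--Schwarz gives
\begin{equation}\label{eq:Dsum}
\sum_{v,b}(W+W^2)_{vb}\,D_{vb}^{1/2}\le CN\sqrt{\delta/\epsilon}.
\end{equation}
By \eqref{eq:sandwich},
$\E\|h_u-h_u^{v-}\|\le Cw_{uv}+C\sum_bw_{ub}D_{vb}^{1/2}$. Therefore
\begin{equation}\label{eq:stable}
\sum_v\E\|h_v-h_v^{v-}\|\simeq0,\qquad\sum_{u,v}w_{uv}\E\|h_u-h_u^{v-}\|\simeq0 .
\end{equation}
The same holds with $m$ in place of $h$, because $\Gamma$ is Lipschitz.

Apply Lemma \ref{lem:cavity} conditionally on $\cY^{v-}$, with $x=x_v$ and
$a_b=tw_{vb}\mathbf 1\{b\text{ present}\}$. Its matrix $h$ is $th_v^{v-}$. Let
$\Delta_v$ be its error parameter. Given $\cY^{v-}$, the vertex $v$ is absent with
probability at least $\epsilon$, and in that case the posteriors given $\cY$ and
$\cY^{v-}$ agree. So \eqref{eq:sandwich} gives
\[
\sum_v\E\Delta_v\le\frac C\epsilon\sum_v\sum_{b,c}w_{vb}w_{vc}D_{bc}
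=\frac C\epsilon\sum_{b,c}(W^2)_{bc}D_{bc}.
\]
By \eqref{eq:Dsum}, $\sum_v\E\sqrt{\Delta_v}\simeq0$. Lemma \ref{lem:cavity}(a) shows
that $\E[\mu_v\mid\cY^{v-}]=s\,m_v^{v-}+\theta\Sigma+O(\sqrt{\Delta_v})$. Together with
\eqref{eq:stable}, this gives
\begin{equation}\label{eq:test}
\sum_v\E\ip{\mu_v-s\,m_v}{A_v}\simeq0
\end{equation}
for any uniformly bounded $\cY^{v-}$-measurable matrices $A_v$.

Part (a) is \eqref{eq:test} with deterministic $A_v$. For (b), use (F2) and
$T_{uv}=M_uM_v^\top+\Cov(x_u,x_v\mid\cY)$. By \eqref{eq:sandwich} and \eqref{eq:Dsum},
\[
\partial_tF=\frac14\sum_{u,v}w_{uv}\,\E\,\mathbf 1\{u,v\text{ present}\}\|T_{uv}\|^2
\simeq\frac14\sum_v\E\ip{\mu_v}{h_v}.
\]
Now apply \eqref{eq:stable}, and \eqref{eq:test} with $A_v=h_v^{v-}$. The left side of
(c) equals $\sum_v\E\ip{\mu_v}{\sum_uw_{uv}m_u}$, so (c) follows in the same way with
$A_v=\sum_uw_{uv}m_u^{v-}$. Finally, $\partial_sF$ is the sum over $v$ of the change in
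free energy when $v$ goes from absent to free. Thus (d) follows from (F1), Lemma
\ref{lem:cavity}(b), and \eqref{eq:stable}.
\end{proof}

\subsection{Free energy upper bound}

\begin{lemma}\label{lem:upper}
If $\delta$ is small enough, depending only on $P,\Lambda,\eta$, then
$\cF(W)\le\max\Phi_W+\eta N$.
\end{lemma}

\begin{proof}
Fix a small $s_0>0$, and take $t_0=1/s_0$, $\epsilon\le s_0$, and $r=0$. We follow the
curve $t=1/s$ for $s\in[s_0,1-2\epsilon]$. By Lemma \ref{lem:diluted}(b,d), then
\eqref{eq:legendre}, and then Lemma \ref{lem:diluted}(c),
\begin{align*}
\frac d{ds}F(s,1/s,0)
&\simeq\sum_u\E\Big[\psi(h_u/s)-\frac1{4s}\ip{m_u}{h_u}\Big]\\
&=\sum_u\E\Big[\frac1{4s}\ip{m_u}{h_u}-\psi^*(m_u)\Big]
\simeq\E\,\Phi_W(m)\le\max\Phi_W .
\end{align*}
At $s=s_0$, each edge is present with probability at most $4s_0^2$ and its weight is
multiplied by $1/s_0$. So $F\le C_0s_0N$ by (F1), where $C_0$ depends only on $P$ and
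$\Lambda$. At $s=1-2\epsilon$, we have $F\simeq\cF(W)$ by (F2) and (F3). Integrate in
$s$, and use $\max\Phi_W\ge\Phi_W(0)=0$. The lemma follows on choosing $s_0$, then
$\epsilon$, and then $\delta$ small.
\end{proof}

\subsection{Free energy lower bound}

The next lemma, with $r=0$, completes the proof of Theorem \ref{thm:general}.

\begin{lemma}\label{lem:lower}
If $\delta$ is small enough, depending only on $P,\Lambda,\eta$, then for every
profile $(q_u)$ with $0\preceq q_u\preceq\Sigma$ and every $r$ with
$0\preceq r_u\preceq I$,
\[
\cF(W,r)\ge\Phi_W(q)+\frac12\sum_u\ip{r_u}{q_u}-\eta N .
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi_W(q)$ is finite. Take $t_0=1$ and $s=1-2\epsilon$, and define
\[
G(t)=\min_{r_1,\dots,r_N\succeq0}\Big\{F(s,t,r)-\frac12\sum_u\ip{r_u}{sq_u-\epsilon I}\Big\}.
\]
Since $F(s,t,r)\ge F(s,0,r)\ge s\sum_u\psi(r_u)$, the expression in braces is at least
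$-\sum_u\psi^*(q_u)+\frac\epsilon2\sum_u\tr r_u$. So the minimum is attained, and
$G(0)\ge-\sum_u\psi^*(q_u)$. At a minimizer, the derivative in every
positive-semidefinite direction is nonnegative. By (F2), this means that
\begin{equation}\label{eq:kkt}
\E\mu_u+\epsilon I\succeq sq_u\qquad\text{for all }u.
\end{equation}
The function $G$ is Lipschitz. Where it is differentiable, $G'(t)$ equals
$\partial_tF$ at a minimizer.

Let $\tilde h_u$ be an independent copy of $h_u$. Since $\Gamma$ is the gradient of a
convex function,
\[
\E\ip{\Gamma(r_u+th_u)-\Gamma(r_u+t\tilde h_u)}{h_u-\tilde h_u}\ge0
\qquad\text{for }t>0.
\]
This says that $\E\ip{m_u}{h_u}\ge\ip{\E m_u}{\E h_u}$. By Lemma
\ref{lem:diluted}(a,b) and \eqref{eq:kkt}, for almost every $t$,
\begin{align*}
G'(t)\simeq\frac s4\sum_u\E\ip{m_u}{h_u}
&\ge\frac s4\sum_u\ip{\E m_u}{\E h_u}\\
&\simeq\frac14\sum_{u,v}w_{uv}\ip{\E\mu_u}{\E\mu_v}
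\ge\frac14\sum_{u,v}w_{uv}\ip{q_u}{q_v}-C\epsilon N .
\end{align*}
Hence $G(1)\ge\Phi_W(q)-(C\epsilon+C_\epsilon\delta^{1/4})N$. For $r_u\preceq I$, (F3)
gives $F(s,1,r)\simeq\cF(W,r)$. The lemma now follows from the definition of $G(1)$,
on choosing $\epsilon$ and then $\delta$ small.
\end{proof}

\section{Proofs for regular graphs}\label{app:regular}

Let $U$ be a uniformly random vertex, independent of the model. We write
$(U,V)\sim p'$ if the pair has law $p'_{uv}/N$, and $\E$ includes the average over
these vertices. We write $a\approx b$ if $a-b\to0$ in probability. For bounded
quantities, this is the same as convergence in $L^2$.

\subsection{Overlap concentration under side information}

\begin{lemma}\label{lem:overlap}
There is a sequence $\epsilon_N\to0$ with the following property. In addition to $Y$,
reveal $\sqrt{\epsilon_N}\,x_u+z_u$ for every $u$, and reveal the labels in a
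deterministic set $S$ of $o(N)$ vertices. Let $x'$ be a sample from the resulting
posterior. If $q_*$ is any maximizer of $\Psi_\lambda$ of largest norm, then for every
diffuse $p'$,
\[
Q_U:=\sum_bp'_{Ub}\,x_b^\top x_b'\approx q_* .
\]
\end{lemma}

\begin{proof}
Let $M_u$ and $T^+_{uv}$ be the posterior means in this enriched model. By Corollary
\ref{cor:regular} and Lemma \ref{lem:lower}, there is $\eta_N\to0$ such that
\[
\cF(W,r)-\cF(W)\ge\Big(\frac a2\|q_*\|^2-\eta_N\Big)N
\qquad\text{whenever }r_u=aq_*\preceq I\text{ for all }u.
\]
Choose $\epsilon_N\to0$ with $\eta_N/\epsilon_N\to0$, and take
$a=\epsilon_N/(1+\|\Sigma\|)$. Then $aq_*\preceq\epsilon_NI$. By the convexity and
monotonicity in (F2),
\[
\ip{\E Q_U}{q_*}=\ip{\E M_U^\top M_U}{q_*}\ge\|q_*\|^2-o(1).
\]

Next, since $x$ and $x'$ are independent posterior samples,
$\E\|Q_U\|^2=N^{-1}\sum_{b,c}(p'^2)_{bc}\E\|T^+_{bc}\|^2$. Fix $a>0$, and add
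observations with weights $a(p'^2)_{bc}$ for $b\ne c$. The matrix $p'^2$ is diffuse.
So by Corollary \ref{cor:regular}, (F1), and (F3), the free energy per vertex increases
by $f(\lambda+a)-f(\lambda)+o(1)$. By (F2), this increase is at least
$\frac a4\E\|Q_U\|^2-o(1)$. Letting $a\to0$ gives
\[
\limsup\E\|Q_U\|^2\le4f'(\lambda+)=\|q_*\|^2.
\]
The two bounds imply $\E\|Q_U-q_*\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}(a,b)]
The limit of the mutual information is given by Corollary \ref{cor:regular}. Lemma
\ref{lem:overlap} shows that the maximizer $q_*$ of largest norm is unique. If
$\lambda\in D$, then all maximizers have the same norm. The matrix
$q_*=\Gamma(\lambda q_*)\preceq\Sigma$ is block-diagonal because $x$ is. The potential
is invariant under conjugation by $\bigoplus_\ell\phi_\ell(\gb)$, so by uniqueness each
block of $q_*$ commutes with $\phi_\ell(\cG)$. By Schur's lemma, a symmetric matrix that
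commutes with a real-irreducible representation is scalar. This proves (a).

From now on we fix $\ell$ and write $k=k_\ell$ and $q=q_\ell$. The symbols
$x_u,M_u,T^+_{uv},T_{uv}$ denote $\ell$-th blocks, rescaled so that $x_u=\gb_{u\ell}$.
Here $T_{uv}$ is the posterior mean of $x_ux_v^\top$ given $Y$ alone. Taking conditional
expectations in Lemma \ref{lem:overlap} gives
\begin{equation}\label{eq:local}
\sum_bp'_{Ub}\,x_b^\top M_b\approx qI,\qquad
\sum_bp'_{Ub}\,M_b^\top M_b\approx qI,\qquad \E M_U^\top M_U\to qI.
\end{equation}
For $(U,V)\sim p'$ we have the identities
\begin{align*}
\E\|T^+_{UV}\|^2&=\E\ip{x_U^\top x_U'}{x_V^\top x_V'},\\
\E\ip{T^+_{UV}}{M_UM_V^\top}&=\E\ip{x_U^\top M_U}{x_V^\top M_V},\\
\E\|M_UM_V^\top\|^2&=\E\ip{M_U^\top M_U}{M_V^\top M_V}.
\end{align*}
Averaging over $V$ first shows that each of them tends to $kq^2$. Therefore
\begin{equation}\label{eq:factor}
\E\|T^+_{UV}\|^2\to kq^2,\qquad T^+_{UV}\approx M_UM_V^\top
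\qquad\text{for }(U,V)\sim p'.
\end{equation}
Part (b) follows, since $T_{uv}=\E[T^+_{uv}\mid Y]$.
\end{proof}

\subsection{Removing the side information}

In this subsection, $S=\emptyset$, $\lambda\in D$, and $q>0$. We first show that the
side information does not change the estimates on edges, and then propagate this to
other pairs. The strategy is modeled on \cite{Leb77}.

\begin{lemma}\label{lem:invertible}
$M_U$ converges in law to an almost surely invertible matrix.
\end{lemma}

\begin{proof}
Fix $u$, and work with the full block-diagonal labels. Let $\E_-$ denote the average
over two independent samples $x,x'$ from the posterior that omits all observations
involving $u$. Let $\mathcal L(x)$ be the likelihood ratio of the omitted observations
against pure noise, and let $\E_0$ average over the retained data and over pure noise in
place of the omitted data. For a bounded function $\varphi(x,x')\ge0$, its expectation
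in the enriched model is
\[
\E\varphi=\E_0\,\frac{\E_-[\varphi\,\mathcal L(x)\mathcal L(x')]}{\E_-\mathcal L}.
\]
By Cauchy--Schwarz,
\[
(\E_0\E_-\varphi)^2\le\|\varphi\|_\infty\cdot\E\varphi\cdot
\E_0\big[\E_-\mathcal L\,(\E_-\mathcal L^{-1})^2\big]\le C\|\varphi\|_\infty\,\E\varphi,
\]
because $\log\mathcal L(x)$ is Gaussian with bounded mean and variance under pure noise.

Take $\varphi=\|Q-q_*\|^2$, where $Q=\sum_{b\ne u}p_{ub}x_b^\top x_b'$. By Lemma
\ref{lem:overlap}, $\E_0\E_-\varphi\to0$ on average over $u$. Now apply Lemma
\ref{lem:cavity} conditionally on the retained data, with $a_b=\lambda p_{ub}$ and
$r=\epsilon_NI$. Its matrix $h$ is $\lambda\E_-Q$. Its matrix $\Xi$ is obtained from
$\lambda(Q-q_*)$ by centering in $x$ and in $x'$, so $\Delta\le\lambda^2\E_-\varphi$ by
\eqref{eq:Xi}. Thus $h\approx\lambda q_*$ and $\Delta\approx0$ at $u=U$. It follows that
$M_U$ converges in law to the rescaled $\ell$-th block of the posterior mean in
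\eqref{eq:linear} with parameter $\lambda q_*$.

This block is a real-analytic function of $y$. It tends to $I$ if the $\ell$-th diagonal
block of $y$ is $aI$, the rest of $y$ is zero, and $a\to\infty$. So its determinant
vanishes only on a Lebesgue-null set, and $y$ has a density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}(c)]
If $q=0$, the claim follows from (b). Otherwise, first let $(U,V)\sim p$. The free energy
per vertex is convex in $\lambda$ and converges to $f$, so its derivative converges at
$\lambda\in D$. By (F2), this says that
\[
\sum_j\alpha_jk_j\,\E\rho_j(U,V)\to\|q_*\|^2=\sum_j\alpha_jk_jq_j^2 .
\]
In view of (b), the convergence holds term by term. Thus
$\E\|T^+_{UV}-T_{UV}\|^2=\E\|T^+_{UV}\|^2-\E\|T_{UV}\|^2\to0$, and \eqref{eq:factor} gives
\begin{equation}\label{eq:edges}
T_{UV}\approx M_UM_V^\top\qquad\text{for }(U,V)\sim p.
\end{equation}

Let $(M_u')$ be a copy of the family $(M_u)$ that is conditionally independent of it
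given $Y$. Since $T_{uv}$ is a function of $Y$, we have
$M_UM_V^\top\approx M_U'M_V'^\top$. Define the bounded matrices
$A_u=q^{-1}\sum_bp_{ub}M_b^\top M_b'$. Multiply the last relation on the right by $M_V'$
or by $M_V$, average over $V$, and use \eqref{eq:local}. This gives
\begin{equation}\label{eq:frames}
M_U'\approx M_UA_U,\qquad M_U\approx M_U'A_U^\top .
\end{equation}
Hence $M_U\approx M_UA_UA_U^\top$ and $M_UM_V^\top\approx M_UA_UA_V^\top M_V^\top$. By
Lemma \ref{lem:invertible}, the inverses of $M_U$ and $M_V$ are tight, and we may cancel
them. We obtain $A_UA_U^\top\approx I$ and $A_UA_V^\top\approx I$, and so
$\E\|A_U-A_V\|^2\to0$.

The last expectation is the quadratic form of $\frac2N(I-p)$, summed over the entries of
$A$. Since $I-p'\preceq\kappa(I-p)$, we also have $A_U\approx A_V$ for $(U,V)\sim p'$.
For such pairs, \eqref{eq:frames} gives $M_U'M_V'^\top\approx M_UM_V^\top$. Thus the
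conditional variance of $M_UM_V^\top$ given $(Y,U,V)$ tends to zero. By
\eqref{eq:factor}, the same is true of $T^+_{UV}$. Therefore $T_{UV}\approx T^+_{UV}$,
and $\E\|T_{UV}\|^2\to kq^2$.
\end{proof}

By \eqref{eq:edges} and \eqref{eq:local}, we have
$q^{-1}\sum_bp_{Ub}T_{Ub}x_b\approx M_U$. This gives one more estimate, which involves
no side information:
\begin{equation}\label{eq:end}
\E\Big\|x_U-\frac1q\sum_bp_{Ub}T_{Ub}x_b\Big\|^2\to k(1-q).
\end{equation}

\section{Proofs for lattices}\label{app:lattice}

We keep the notation for a fixed channel $\ell$, and write $\rho=\rho_\ell$. We use boxes
of side $d^2$ in case (a) and of side $KR$ in case (b). The boundary of a box is the set
of its vertices that have a neighbor outside it. On a box, let $p_{uv}=1/|B|$ for
$v-u\in B$, and put the remaining mass on the diagonal. As $d\to\infty$, or as
$K,R\to\infty$, the boundary has $o(N)$ vertices and $p$ is diffuse. So the results of
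Appendix \ref{app:regular} apply.

We also use the invariance of the model under right multiplication of all $\gb_u$ by one
group element. It implies that the expectations of $M_u^\top M_u$ and of the matrices
$\tau$ defined below commute with $\phi_\ell(\cG)$. Their symmetric parts are then scalar,
by Schur's lemma.

\subsection{Upper bound on the correlation}

Apply \eqref{eq:local} in a box, with $S$ equal to its boundary. It shows that some vertex
$a$ has $\E M_a^\top M_a=q'I$ with $q'\le q+o(1)$. If $u$ and $v$ are far apart, take
disjoint translates of the box that place $a$ at $u$ and at $v$, and reveal the side
information and the boundary labels in both. The interiors of the boxes are then
conditionally independent of each other and of the data outside. The posterior mean of
$x_ux_v^\top$ becomes $M_uM_v^\top$, where $M_u$ and $M_v$ are independent. Hence
\[
\rho(u,v)\le k^{-1}\ip{\E M_u^\top M_u}{\E M_v^\top M_v}=q'^2\le q^2+o(1).
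\]

\subsection{An estimator built from relays}

It remains to bound $\rho(0,v)$ from below when $q_\ell(\lambda)>0$. As
$\lambda'\uparrow\lambda$ in $D$, every limit point of the maximizers of $\Psi_{\lambda'}$
maximizes $\Psi_\lambda$, so $q_\ell(\lambda')\to q_\ell(\lambda)$. We may therefore fix
$\lambda'<\lambda$ in $D$ with $q:=q_\ell(\lambda')>0$, and prove a lower bound of
$q^2-o(1)$.

Using auxiliary Gaussian noise, an observation can be split into several \emph{copies}
with independent noise, whose SNRs add up to the original one. We choose disjoint vertex
sets, called \emph{cells}, and give each cell one copy of the observations on its internal
edges. Within a cell, let $T_{ab}$ and $\rho^\circ(a,b)$ be the posterior mean and the
correlation computed from the data of that cell. Put
\[
\tau_{ab}=x_a^\top T_{ab}x_b,\qquad c_{ab}=\E\tau_{ab}.
\]
Then $\|\tau_{ab}\|_\op\le1$, and the symmetric part of $c_{ab}$ is $\rho^\circ(a,b)I$.
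Call $(a,b)$ \emph{usable} if $\rho^\circ(a,b)\ge q^2/2$. In that case
$\|c_{ab}^{-1}\|_\op\le2/q^2$.

Two cells are \emph{end cells}. One contains $0$, and the other is its translate by $v$.
For a set $B_0$ of neighbors of $0$ in the first, put
$\bar\tau=(q|B_0|)^{-1}\sum_{b\in B_0}\tau_{0b}$. A \emph{route} is a sequence of steps
from $0$ to $v$, each with an associated factor:
\begin{itemize}
\item The first step goes from $0$ to some $b\in B_0$, and the last from some
$\tilde b\in v+B_0$ to $v$. Their factors are $q^{-1}T_{0b}$ and $q^{-1}T_{\tilde bv}$.
\item A \emph{relay} step joins a usable pair $(a,b)$ in a cell other than the end cells.
Its factor is $c_{ab}^{-1}T_{ab}$.
\item A \emph{direct} step crosses an edge $(a,b)$, using a copy
$y=\sqrt w\,x_ax_b^\top+z$ that belongs to no cell. Its factor is $y/\sqrt w$.
\end{itemize}
A route may use each cell and each such copy at most once. The \emph{cost} $\cC$ of two
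routes is the product of $4/q^4$ over the cells in which both have a relay step, and of
$2+2k^2/w$ over the copies used by direct steps of both.

\begin{lemma}\label{lem:relay}
Let $\eta\le q/2$, and suppose that
\begin{equation}\label{eq:endcell}
\E\|I-\bar\tau\|^2\le k(1-q+\eta).
\end{equation}
Suppose there is a finitely supported law on routes under which $b$ and $\tilde b$ are
independent and uniform, and two independent routes satisfy $\E\,\cC\le1+\eta$. Then
\[
\rho(0,v)\ge\frac{(q-\eta)^2}{1+768\,q^{-8}\eta}.
\]
\end{lemma}

\begin{proof}
Let $\widehat T$ be the ordered product of the factors, averaged over the route. Then
$x_0^\top\widehat Tx_v$ is the average of a product $\Pi$, in which the factor of each step
$(a,b)$ is multiplied by $x_a^\top$ on the left and $x_b$ on the right. A relay step
contributes $c_{ab}^{-1}\tau_{ab}$. A direct step contributes $I+\tilde z/\sqrt w$, where
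$\tilde z=x_a^\top zx_b$ is standard Gaussian and independent of the labels. Both
contributions have mean $I$. Contributions from distinct cells and copies are mutually
independent.

Write $\beta_1=k^{-1}\tr\E\bar\tau$ and $\E\,\bar\tau^\top\bar\tau=\beta_2I$. The first
moment is
\[
\E\ip{\widehat T}{x_0x_v^\top}=\|\E\bar\tau\|^2\ge k\beta_1^2 .
\]
For the second moment, fix two routes and consider $\E\ip\Pi{\Pi'}$. Every contribution
from a cell or copy used by only one route can be replaced by its mean $I$. Bounding the
others in operator norm gives $|\E\ip\Pi{\Pi'}|\le kq^{-4}\cC$. If $\cC=1$, only the end
steps remain, and $\E\ip\Pi{\Pi'}$ equals
\[
E_0=q^{-4}\,\E\ip{\tau_{0b}\tau_{\tilde bv}}{\tau_{0b'}\tau_{\tilde b'v}},
\qquad\text{where }|E_0|\le kq^{-4}.
\]
Otherwise $\cC\ge2$. So in all cases $\E\ip\Pi{\Pi'}\le E_0+3kq^{-4}(\cC-1)$. The average
of $E_0$ over the two routes is $k\beta_2^2$, since the end cells are independent and
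identically distributed. Hence $\E\|\widehat T\|^2\le k(\beta_2^2+3q^{-4}\eta)$, and
Cauchy--Schwarz gives
\[
\rho(0,v)\ge\frac{\beta_1^4}{\beta_2^2+3q^{-4}\eta}.
\]
Finally, \eqref{eq:endcell} says that $2\beta_1-\beta_2\ge q-\eta$. This implies
$\beta_1^2/\beta_2\ge q-\eta$ and $\beta_2\ge\beta_1^2\ge q^2/16$, which proves the lemma.
\end{proof}

To finish the proof of Theorem \ref{thm:lattice}, it suffices to verify the hypotheses of
Lemma \ref{lem:relay} for each fixed small $\eta$, all large $d$ or $R$, and all distant
$v$. In both cases a route has two \emph{legs}, which leave $0$ and $v$ in parallel and
pass through $n$ stages. Their far ends are joined by a \emph{bridge}, which is a shortest
path of direct steps in a copy of the data reserved for bridges. The leg from $v$ is
traversed backwards. We let $n\to\infty$ with everything else fixed, so that the bridges
of two routes rarely meet.

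\subsection{Nearest-neighbor edges in high dimension}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lattice}(a)]
By symmetry, assume that $v_1\ne0$. Fix a multiple $m$ of $4$, and write
$\Z^d=\Z\times\Z^m\times\Z^{d'}$. A \emph{slice} is a translate of $\Z^{d'}$. Give each edge
within a slice a copy of weight $\lambda'/(2d')$. For large $d$, this leaves enough on
every edge for two more copies of weight $(\lambda-\lambda')/(8d)$, one for legs and one
for bridges.

\emph{Cells.} Apply \eqref{eq:end} to a box in $\Z^{d'}$. For large $d$, some vertex not on
its boundary satisfies \eqref{eq:endcell}, with $B_0$ the set of its $2d'$ neighbors. Place
this vertex at $0$ and at $v$ to obtain the end cells. Every slice that contains neither $0$
nor $v$ is also a cell. Apply Theorem \ref{thm:regular}(c) to the box with $p'=p^2$. All but
$o(N)$ of the mass of $p^2$ lies on pairs that differ by $\pm e_i\pm e_j$ with $i\ne j$. These
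pairs are equivalent under the symmetries of a slice, and a slice contains more data than a
box. So all of them are usable for large $d$.

\emph{Routes.} Let $S_0=0,S_1,S_2,\dots$ be a random walk in $\Z^m$ whose steps are uniform
on the $m$ positive unit vectors. Let $\xi_1$ be a uniform unit vector of $\Z^{d'}$, and let
$\xi_{i+1}$ be uniform among the unit vectors of $\Z^{d'}$ orthogonal to $\xi_i$. The leg
from $0$ is
\[
0\to\xi_1\to S_1+\xi_1\to S_1+\xi_2\to S_2+\xi_2\to\cdots\to S_n+\xi_n .
\]
After the first step, direct steps alternate with relay steps. The leg from $v$ is
constructed with the same walk $S$ and an independent copy of $(\xi_i)$, and is translated
by $v$. A leg uses each slice at most once, and the two legs are disjoint because $v_1\ne0$.

\emph{Cost.} For two independent routes, let $J=\#\{i\ge1:S_i=S_i'\}$. They have relay steps
in at most $2J$ common cells. The $i$-th direct step of a leg is common only if $S_i=S_i'$
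and $\xi_i=\xi_i'$. The latter event has conditional probability at most $1/(2d'-2)$ given
the earlier offsets, while the cost of the step is $O(d)$. So, given $S$ and $S'$, the legs
have expected cost at most $C_1^J$. Here $C_1$ does not depend on $m,n,v$, or on $d$ once $d$
is large.

We have $\max_y\P[S_i=y]\le\min(1/m,Ci^{-3/2})$ for an absolute constant $C$, where the
second bound follows by merging the coordinates into four equal groups. Hence $\E J\to0$ as
$m\to\infty$. Since $J$ is geometric by the Markov property, we can fix $m$ with
$\E C_1^J<1+\eta$.

A bridge has length at most $\|v\|_1+2$. The cost of the bridges is thus bounded uniformly in
$n$, and it equals $1$ unless $\|S_n-S_n'\|_1\le2\|v\|_1+4$. The probability of this event
tends to zero. By dominated convergence, $\E\,\cC\le1+\eta$ for large $n$.
\end{proof}

\subsection{Long-range edges in dimension at least three}

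We use the following theorem of \cite{BPP98}. There is a law on infinite increasing paths
from the origin in $\Z^3$ such that the number $J$ of edges common to two independent samples
satisfies $\P[J\ge j]\le Ce^{-cj}$ for some $C,c>0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lattice}(b)]
Every cell is a translate of the box of side $KR$, with data of weight $\lambda'/|B|$. Theorem
\ref{thm:regular}(c) and \eqref{eq:end} hold along any sequence with $K,R\to\infty$. So we can
fix $K$ such that the following hold for all large $R$.
\begin{itemize}
\item Some vertex not on the boundary satisfies \eqref{eq:endcell}, with $B_0$ the set of all
its neighbors.
\item At least $q^2N|B|/3$ ordered pairs of neighbors are usable. Consequently, at least
$q^2N/6$ vertices have at least $q^2|B|/6$ usable neighbors. Call these vertices \emph{good}.
\end{itemize}
Fix $m$ such that $\E(1+8q^{-4}/m)^{2J}<1+\eta$. Below, constants may depend on
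$d,K,m,q,\lambda,\lambda'$, and on the representations and their weights, but not on $R,v,n$.

\emph{Cells.} Let $\|v\|_\infty>KR$, and place the end cells so that the vertex in the first
item lies at $0$ and at $v$. Embed $\Z^3$ in $\Z^d$, and let $K'$ be a large constant. For each
edge $e$ of $\Z^3$, with midpoint $\bar e$, place $m$ cells within distance $K'R/4$ of
$K'R\bar e$ for the first leg, and $m$ cells within this distance of $v+K'R\bar e$ for the
second. Each of these regions meets a number of the others that is bounded in terms of $d$
alone. So for large $K'$, the cells can be chosen one at a time to be pairwise disjoint.

\emph{Routes.} Sample one path from the law of \cite{BPP98}. For each of its first $n$ edges,
each leg independently picks one of its $m$ cells for that edge. In this cell it makes a relay
step from a uniform good vertex to a uniform usable neighbor of that vertex. Each leg begins
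with a uniform step in its end cell.

The exit vertex $b$ of one cell is joined to the entry vertex $a$ of the next by a \emph{wire}
$b=y_0,y_1,\dots,y_j=a$ of direct steps. Here $j$ is a constant large enough that
$\|a-b\|_\infty\le jR/2$ always holds. The inner vertices are conditionally independent, and
$y_i$ is uniform among the lattice points within $\ell^\infty$-distance $R/4$ of
$b+\frac ij(a-b)$. Then $\|y_i-y_{i-1}\|_\infty\le R$, and we omit a step if $y_i=y_{i-1}$. We
reserve a separate copy of the data for each pair of cells that can be consecutive, each step
number $i\le j$, and each orientation of an edge. Any given edge is needed for a bounded number
of these purposes. So the remaining weight $(\lambda-\lambda')/|B|$ suffices to give all these
copies, and the copy for bridges, weight at least $cR^{-d}$.

\emph{Cost.} Condition on the cells visited by two independent routes. Sample the entry and exit
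vertices first, and the inner vertices of the wires afterwards. Each vertex then takes any given
value with conditional probability at most $CR^{-d}$. Two routes can use the same copy in a wire
only if the wire joins the same two cells in both routes. For a given set of $i\ge1$ steps of
such a wire to be common, at least $i+1$ of its vertices must coincide, while these steps cost at
most $(CR^d)^i$. Expand the product of the costs over sets of common steps. Since different wires
involve different sampled vertices, each such wire multiplies the expected cost by at most
$1+O(R^{-d})$. This is at most $2$ for large $R$.

Each such wire ends in a cell where both routes have a relay step. So the legs have conditional
expected cost at most $8q^{-4}$ to the power of the number of these cells. For each leg and each
common edge of the two paths in $\Z^3$, the cell is common with probability $1/m$, independently.
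Given the two paths, the legs thus have expected cost at most $(1+8q^{-4}/m)^{2J}$.

The bridges have length bounded uniformly in $n$. They are disjoint unless the $n$-th edges of
the two paths lie within a distance that does not depend on $n$. Since $\E J<\infty$, the largest
atom of the law of the $n$-th edge tends to zero, and so does the probability of this event. By
dominated convergence, $\E\,\cC\le1+\eta$ for large $n$. This verifies the hypotheses of Lemma
\ref{lem:relay} and completes the proof of Theorem \ref{thm:lattice}.
\end{proof}

\end{document}
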